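# Persistence exponents are universal: critical boundaries, iterated sums and cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a random walk attracted to a strictly stable or Gaussian law, or any of its iterated sums, killed on leaving a domain that grows at the critical scale. We prove that the survival probability varies regularly with the exponent θ of the limit process, and that the conditioned walk has a universal limit law. If θ < 1, no moment assumption or rate of convergence is needed. If θ ≥ 1, we give a condition on large jumps, which is also necessary for a walk above a one-sided boundary. The applications include all boundaries $g(n)\sim c\sqrt n$, integrated heavy-tailed walks, and walks in general cones. We also prove that the integral of every nondegenerate centred walk with finite variance stays positive with probability asymptotic to $Cn^{-1/4}$.

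## 1. Introduction

The invariance principle says nothing directly about the probability $p_n$ that a walk obeys a scale-invariant constraint up to time $n$, because $p_n\to0$. The usual remedy, developed by Denisov and Wachtel, corrects a harmonic function of the limit process into one for the walk. This requires detailed knowledge of that function and summable errors. We show that regular variation, conditional limit theorems and harmonic functions can be obtained without either.

### 1.1 Previous results

**Square-root boundaries.** Let the steps $X$ have mean zero and variance one, and kill the walk below $g(n)\sim c\sqrt n$. Greenwood and Perkins [GP1] proved that $p_n$ varies regularly with index $-p(c)/2$ if $c\le0$ and $\mathbf EX^2\log(1+|X|)<\infty$. Here $p(c)$ is the least positive order for which the parabolic cylinder function vanishes at $c$.

Denisov, Sakhanenko, Terveer and Wachtel [DSTW] proved $p_n\sim Cn^{-p(c)/2}$ for the exact boundaries $c\sqrt{n+b}-a$, assuming moments of orders $2+\delta$ and $p(c)$. They report no result for general boundaries with $c>0$ and announce a sequel, which I have not seen. Boundaries of subcritical order are treated in [DSW], including for asymptotically stable walks. I could not consult [GP2], which may overlap with our results for one-dimensional walks.

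**Iterated sums.** For the integrated walk, Dembo, Ding and Gao [DDG] proved $p_n\asymp n^{-1/4}$ under finite variance. The relation $p_n\sim Cn^{-1/4}$ was known with $2+\delta$ moments [DW2], and for walks that are skip-free or exponential on one side [V].

Profeta and Simon [PS] found the exponent of integrated stable processes. For heavy-tailed walks, the known cases have a limit with one-sided jumps [DDG, V]. For sums iterated more often, universality was known up to logarithmic factors under exponential moments [AD].

**Cones.** Exact asymptotics are known for convex or sufficiently smooth cones, under moment assumptions at least as strong as $\mathbf E|X|^2\log(1+|X|)<\infty$ [DW1, DW3, DW4]. A class of walks with an isotropic stable limit is treated in [CDPW].

### 1.2 The main theorem

**The walk.** Let $S_n=X_1+\dots+X_n$ have i.i.d. steps in $\mathbb R^d$, and assume
$$S_n/a_n\Rightarrow Y(1).$$
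Here $Y$ is a strictly $\alpha$-stable Lévy process, $0<\alpha\le2$, and $Y(1)$ is not concentrated on an affine hyperplane. If $\alpha<1$, assume that the Lévy measure $\Pi$ is not carried by a half-space $\{\langle u,x\rangle\ge0\}$. We take $a_n$ increasing; it varies regularly with index $1/\alpha$.

Fix $m\ge0$. The vector of iterated sums $Z_n=(Z_n^0,\dots,Z_n^m)$ is defined by
$$Z^0_n=Z^0_{n-1}+X_n,\qquad Z^j_n=Z^j_{n-1}+Z^{j-1}_n .$$
The initial state $Z_0$ is bounded and independent of the steps. Put $\hat Z_n=(Z_n^j/(n^ja_n))_{0\le j\le m}$.

**The domain.** Let $D\subset\mathbb R^d$ be nonempty, open and connected. Assume that $\mathbb R^d\setminus\bar D$ has positive upper Lebesgue density at each point of $\partial D$. All convex and all Lipschitz domains qualify.

Let $D_n$ be Borel sets converging to $D$. This means that each compact subset of $D$ is eventually contained in $D_n$, and each compact set disjoint from $\bar D$ is eventually disjoint from $D_n$. Define
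$$T=\inf\{n\ge1:\hat Z^m_n\notin D_n\},\qquad p_n=\mathbf P(T>n),\qquad G_n=\mathbf E[T\wedge n].$$
Under $\mathbf P_{j,z}$ the chain starts from $Z_j=z$ and is killed only after time $j$.

**The exponent.** Let $O=\{z=(z_0,\dots,z_m):z_m\in D\}$. For $t\ge1$ put
$$Y^0(t)=z_0+Y(t)-Y(1),\quad Y^j(t)=z_j+\int_1^tY^{j-1}(s)\,ds,\quad U^z(t)=\big(t^{-j-1/\alpha}Y^j(t)\big)_{j\le m}.$$
Let $\mathcal R_t^z$ be the closure of $\{U^z_m(s):1\le s\le t\}$, and set
$$Q_tf(z)=\mathbf E[f(U^z(t));\ \mathcal R^z_t\subset D].$$
By scaling, $Q_sQ_t=Q_{st}$. The persistence exponent of the limit is
$$\theta=\inf_{z\in O}\ \liminf_{t\to\infty}\frac{-\log Q_t1(z)}{\log t}.$$

**Hypotheses.** A function $N$ measures the jumps that matter. If $m\ge1$, it is the Euclidean norm, both on steps and on states. If $m=0$, it may be any nonnegative, convex, positively homogeneous function with $|x|\le C(1+N(x))$ on $\bigcup_nD_n$. Thus $N(x)=|x|$ is always allowed, $N(x)=x^+$ is allowed for upper half-lines, and $N=0$ for uniformly bounded domains.

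- **(A)** For some compact $K\subset O$, $\mathbf P(T>n,\hat Z_n\in K)>0$ for infinitely many $n$.
- **(M)** $\mathbf EN(X)^{q_*}<\infty$ for some $q_*>\alpha\theta$.
- **(J)** $G_n\,\mathbf P(N(X)>a_n)=o(p_n)$.

Condition (A) only excludes trapped walks, and it is necessary for conclusion (b) below. Condition (M) **holds automatically when $\theta<1$**, since $X$ has all moments of order less than $\alpha$.

**Theorem 1.** *Assume (A), and either (M) or (J).*

*(a) $p_n=n^{-\theta}L(n)$ with $L$ slowly varying.*

*(b) $\mathbf P(\hat Z_n\in\cdot\mid T>n)\Rightarrow\pi$, where $\pi=\lim_{t\to\infty}Q_t(z,\cdot)/Q_t1(z)$ is a probability measure on $O$ depending only on $Y$, $m$ and $D$.*

*(c) Suppose that (M) holds and that $D_n+\Gamma\subset D_n$ for all $n$, for some nonempty open convex cone $\Gamma$. Then*
$$H(j,z)=\lim_{n\to\infty}\mathbf P_{j,z}(T>n)/p_n$$
*exists and is finite for all $(j,z)$. It satisfies $H(j,z)=\mathbf E_{j,z}[H(j+1,Z_{j+1});T>j+1]$, and it is positive whenever $\mathbf P_{j,z}$ satisfies (A).*

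### 1.3 Consequences

In the next three theorems the initial state is deterministic.

**Theorem 2 (one-sided boundaries).** *Let $d=1$ and $T=\inf\{n\ge1:Z^m_n\le g(n)\}$, where $g(n)/(n^ma_n)\to c\in\mathbb R$. Assume $p_n>0$ for all $n$. Then (A) can be omitted from Theorem 1. Moreover:*

*(a) If $c\le0$, or if $Y$ has positive jumps, all conclusions of Theorem 1 hold.*

*(b) If $m=0$, $\mathbf EX=0$, $\mathbf EX^2=1$ and $a_n=\sqrt n$, then $\theta=p(c)/2$. All conclusions hold for every $c<1$. For $c\ge1$ they hold if $\mathbf E(X^+)^{q_*}<\infty$ for some $q_*>p(c)$.*

*(c) If $m=0$ and $\theta\ge1$, then conclusions (a) and (b) of Theorem 1 both hold if and only if $G_n\mathbf P(X>a_n)=o(p_n)$.*

*(d) Suppose $\mathbf EX=0$, $\mathbf EX^2=1$, $\mathbf E|X|^{2+\delta}<\infty$ and $g(n)=n^{m+1/2}(c+O(n^{-\delta}))$ for some $\delta>0$. If (M) holds, then $p_n\sim Cn^{-\theta}$ with $0<C<\infty$.*

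**Theorem 3 (iterated sums).** *Let $d=1$, $Z_0=0$, $\rho=\mathbf P(Y(1)>0)$ and $p_n=\mathbf P(Z^m_1>0,\dots,Z^m_n>0)$.*

*(a) For every $m$, $p_n$ varies regularly with an index depending only on $(m,\alpha,\rho)$. For $m=1$,*
$$p_n=n^{-(1-\rho)/(1+\alpha\rho)}L(n).$$

*(b) If $m=1$, $\mathbf EX=0$ and $0<\mathbf EX^2<\infty$, then $p_n\sim Cn^{-1/4}$ with $0<C<\infty$.*

*(c) For every $m$, if $\mathbf EX=0$ and $0<\mathbf E|X|^{2+\delta}<\infty$, then $p_n\sim Cn^{-\theta_m}$, where $\theta_m$ is the exponent of $m$ times integrated Brownian motion.*

Part (a) determines the exponent asked for in [AS, §3.1] throughout these domains of attraction. As in continuous time [PS], the value $(1-\rho)/2$ conjectured there is correct only when $\alpha\rho=1$.

**Theorem 4 (cones).** *Let $m=0$, let $D_n=D$ be a cone, and assume (A). Conclusions (a) and (b) of Theorem 1 hold in each of the following cases, as does (c) if $D$ is convex:*

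*(i) $\alpha<2$ and $\Pi(D)>0$;*

*(ii) $Y$ is standard Brownian motion and $p(D)<2$;*

*(iii) $Y$ is standard Brownian motion and $\mathbf E|X|^{q_*}<\infty$ for some $q_*>p(D)$.*

*Here $p(D)$ is the degree of the positive harmonic function of $D$ vanishing on $\partial D$, and $\theta=p(D)/2$ in (ii) and (iii). In all three cases, (A) holds for the starting points $ux_0$ with $x_0\in D$ and $u$ large.*

The factor $L$ need not converge, as the example in [DW4, §1.3] shows. I do not recover the convergence of $L$ proved in [DSTW, DW4] at borderline moments. I also do not treat the regime $\theta\ge1$ in which (J) fails.

**Method.** We rescale the killed walk at times when $n^\gamma p_n$ is close to its running maximum, with $\gamma$ slightly larger than $\theta$. Every limit solves the limiting evolution equation on $(0,\infty)$ and grows at most like $t^{-\gamma}$ at $t=0$. A spectral gap identifies this solution, which in turn forces all later times to be of the same kind.

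The Ornstein–Uhlenbeck picture goes back to [Br, GP1]. The scheme of blow-up followed by a Liouville theorem is borrowed from elliptic regularity theory. We use standard facts on regular variation, including Potter's bounds, from [BGT].

## 2. The limit process

Write $U^z(t)=\Lambda_tz+\xi_t$, where $\xi_t=U^0(t)$ and the linear map $\Lambda_t$ satisfies $N(\Lambda_tz)\le Ct^{-1/\alpha}N(z)$. Define $\bar Q_t$ like $Q_t$, with $\bar D$ in place of $D$. Let $Q_{l,n}$ be the transition kernel of $\hat Z$ from time $l$ to time $n$, with killing at times $l+1,\dots,n$.

**Lemma 5.** *Let $t>1$.*

*(a) $\xi_t$ has a bounded density, and $Q_tf$ is continuous on $O$ for bounded Borel $f$.*

*(b) For $z\in O$, the measure $Q_t(z,\cdot)$ charges every nonempty open subset of $O$.*

*(c) $\partial D$ is Lebesgue null, and $Q_t(z,\cdot)=\bar Q_t(z,\cdot)$ for almost every $z$.*

*(d) If $l\to\infty$, $n/l\to t$ and $z_l\to z$, then for bounded continuous $f\ge0$,*
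$$Q_tf(z)\le\liminf Q_{l,n}f(z_l)\le\limsup Q_{l,n}f(z_l)\le\bar Q_tf(z).$$

*Proof.* (a) We have $\langle u,\xi_t\rangle=\int_1^t\langle P_u(s),dY(s)\rangle$, where $u\mapsto P_u$ is an injective linear map into vector polynomials. Hence
$$|\mathbf Ee^{i\langle u,\xi_t\rangle}|\le\exp\Big(-c\int_1^t|P_u|^\alpha\Big)\le e^{-c'|u|^\alpha}.$$
So $\xi_t$ has a bounded density, and the unkilled kernel $Q^{\rm free}_s$ maps bounded functions to continuous ones. As $s\downarrow1$, the probability of killing by time $s$ tends to zero locally uniformly on $O$. Thus $Q^{\rm free}_sQ_{t/s}f\to Q_tf$ locally uniformly.

(b) We first show that $Y$ follows any continuous path from the origin, on a bounded interval and to any accuracy, with positive probability. This is classical for $\alpha=2$. For $\alpha<2$, independence of increments reduces it to linear paths $s\mapsto sv$.

Write $Y(s)=M^\eta(s)+J^\eta(s)-sb_\eta$. Here $J^\eta$ is the sum of the jumps larger than $\eta$, and the independent martingale $M^\eta$ tends to zero in $L^2$ as $\eta\to0$. Let $\mathcal C$ be the convex cone generated by $\operatorname{supp}\Pi$.

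For small $\eta$ we have $v+b_\eta\in\mathcal C$. Indeed, $\mathcal C=\mathbb R^d$ if $\alpha<1$ by assumption, and if $\alpha=1$ because the spherical part of $\Pi$ has mean zero. If $\alpha>1$, then $b_\eta=\eta^{1-\alpha}\int_{|x|>1}x\,\Pi(dx)$, and this integral is interior to $\mathcal C$.

Therefore $s(v+b_\eta)$ is within $2d\eta$ of a step function whose jumps have length $2\eta$ and lie in $\operatorname{supp}\Pi$. The process $J^\eta$ follows this function within $O(\eta)$ with positive probability, which proves the claim.

Since $D$ is open and connected, it contains a smooth path $u(s)$, $1\le s\le t$, with any prescribed endpoints and any prescribed derivatives of orders $1,\dots,m$ at both ends. Letting $Y^0$ follow the $m$-th derivative of $s^{m+1/\alpha}u(s)$ proves (b).

(c) No point of $\partial D$ is a density point of $\partial D$, so this set is null. Fix the path of $Y$ and $z_0,\dots,z_{m-1}$. With $\beta=m+1/\alpha$, we have $U_m^z(s)=s^{-\beta}(z_m+y(s))$ for a fixed càdlàg function $y$.

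Let $F$ be the set of $z_m$ for which $\mathcal R_t^z\subset\bar D$. If $z_m\in F$ and $\mathcal R^z_t$ meets $\partial D$, then $z_m$ is a boundary point of some set $s^\beta\bar D-y(s\pm)$ containing $F$. So it is not a density point of $F$. Lebesgue's density theorem and Fubini's theorem give (c).

(d) By Skorokhod's invariance principle, $S_{\lfloor l\,\cdot\rfloor}/a_l\Rightarrow Y$ in the $J_1$ topology. Realize this convergence almost surely. Then $\hat Z_n\to U^z(t)$, and $\{\hat Z^m_k:l<k\le n\}\to\mathcal R_t^z$ in the Hausdorff metric. The walk eventually survives if $\mathcal R^z_t\subset D$, and is eventually killed if $\mathcal R_t^z\not\subset\bar D$. Apply Fatou's lemma. ∎

By (a) and (b), $\inf_{z\in K}Q_2(z,K)>0$ for any closed ball $K\subset O$. Hence $\theta<\infty$.

**Proposition 6 (spectral gap).** *Suppose $q>\alpha\theta$ and $\mathbf E\sup_{s\le1}N(Y(s))^q<\infty$. Put $V=1+N^q$. There are $\kappa>0$, a continuous function $0<h\le CV$ on $O$, and an absolutely continuous probability measure $\pi$ of full support on $O$, such that $\pi(V)<\infty$, $\pi(h)=1$, $\pi Q_t=t^{-\theta}\pi$, and*
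$$|t^\theta Q_tf-\pi(f)h|\le Ct^{-\kappa}V\quad\text{on }O,\qquad t\ge1,\ |f|\le V. \tag{1}$$

*Proof.* We work in the Banach space of Borel functions on $O$ with norm $\sup|f|/V$. By scaling,
$$Q_tV\le C+Ct^{-q/\alpha}N^q. \tag{2}$$
By truncation, Lemma 5(a) extends to this space.

*Quasi-compactness.* Fix $t>1$. For $K=O\cap\{|z|\le R\}$, write $Q_t=B+B'$ with $Bf=Q_t(f1_K)$. Use (2) where $N(z)$ is large. The remaining $z$ form a bounded set, on which $B'V\to0$ uniformly as $R\to\infty$. So for large $R$ we have $\|B'\|\le C_1t^{-q/\alpha}$, with $C_1$ independent of $t$.

Each operator $B(B')^jB$ is compact. To see this, take a bounded sequence $f_n$ and pass to a subsequence converging weak-* in $L^\infty(K)$. Then $Bf_n$ converges pointwise and boundedly, so $(B')^jBf_n$ converges in $L^1(K)$. Since $B$ has a bounded density, $B(B')^jBf_n$ converges uniformly.

Thus $Q_t^k$ differs from a compact operator by at most $\|B'\|^k+k\|B\|\|B'\|^{k-1}$ in norm. The essential spectral radius of $Q_t$ is therefore at most $C_1t^{-q/\alpha}$. Taking $t=2^i\to\infty$ shows that the essential spectral radius of $Q=Q_2$ is at most $2^{-q/\alpha}$. By the definition of $\theta$, its spectral radius satisfies $\lambda\ge2^{-\theta}>2^{-q/\alpha}$.

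*The leading eigenvalue.* We follow the Krein–Rutman argument. Since $Q$ is positive, $\lambda$ belongs to its spectrum, and hence is a pole of the resolvent. The leading Laurent coefficient
$$P=\lim_{u\downarrow\lambda}(u-\lambda)^k(u-Q)^{-1}$$
is a nonzero norm limit of positive kernels. So it is a positive kernel, and $QP=PQ=\lambda P$.

Let $\pi$ be a nonzero measure $P(z,\cdot)$, normalized to have mass one, and let $h=PV$. Lemma 5(a),(b) show that $h$ is continuous and positive, and that $\pi$ is absolutely continuous with full support. Normalize $h$ so that $\pi(h)=1$.

Suppose $Qf=\zeta\lambda f$ with $|\zeta|=1$ and $f\ne0$. Then $f$ is continuous and $Q|f|\ge\lambda|f|$. Integration against $\pi$ gives equality everywhere. Hence $|Qf|=Q|f|$, so $f$ has constant argument by Lemma 5(b). It follows that $\zeta=1$ and that $f$ has no zeros.

Applying this to $f-f(z)h/h(z)$ shows that $f$ is a multiple of $h$. There is no Jordan block, because $Qf=\lambda f+h$ would give $\pi(h)=0$. Consequently $\lambda^{-k}Q^k$ converges exponentially fast in norm to the operator $f\mapsto\pi(f)h$.

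Finally, $Q_t$ commutes with $Q$, so $Q_th=c(t)h$ with $c$ positive, multiplicative and locally bounded. Thus $c(t)=t^{-\theta'}$ for some $\theta'$. Writing $Q_t=Q_sQ^k$ with $1\le s<2$ gives (1) with $\theta'$ in place of $\theta$. The choice $f=1$ shows that $\theta'=\theta$. Applying (1) to $Q_sf$ gives $\pi Q_s=s^{-\theta}\pi$. ∎

### Choice of exponents

Assume (M) or (J). If $\theta<1$, then (M) holds, and we take $q_*\in(\alpha\theta,\alpha)$. If $\theta\ge1$, take $q_*$ from (M), or any $q_*>\alpha\theta$ under (J). Fix $q\in(\alpha\theta,q_*)$.

Proposition 6 applies to this $q$. For $\theta<1$ this is because $q<\alpha$. For $\theta\ge1$ we have $n\mathbf P(N(X)>a_n)\to0$, by Markov's inequality under (M) and by $G_n\ge np_n$ under (J). Hence $\Pi(N>0)=0$. By subadditivity, $N(Y)\le N(Y')$, where $Y'$ is $Y$ with its jumps larger than 1 removed. The supremum of $|Y'|$ on $[0,1]$ has all moments.

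With $\kappa$ from Proposition 6, fix $\gamma$ and define $W_n$ by
$$\theta<\gamma<\min(\theta+\kappa,\ q_*/\alpha),\qquad W_n=\max_{1\le k\le n}(k/n)^\gamma p_k .$$
Then $W_n$ is nonincreasing, $n^\gamma W_n$ is nondecreasing, and
$$p_{k-1}\le C(n/k)^\gamma W_n,\qquad1\le k\le n. \tag{3}$$

## 3. Two estimates for the walk

**Lemma 7.** *For each compact $K\subset O$ there is $l_0$ such that (A) holds as soon as $\mathbf P(T>l,\hat Z_l\in K)>0$ for one $l\ge l_0$. Moreover, (A) implies*
$$n^\gamma p_n\to\infty. \tag{4}$$

*Proof.* Take $\phi\in C_c(O)$ with $1_K\le\phi\le1$, and take $\gamma'\in(\theta,\gamma)$. By (1), some integer $t\ge2$ satisfies $Q_t\phi\ge2t^{-\gamma'}$ on $\operatorname{supp}\phi$. Lemma 5(d) and compactness give $Q_{l,tl}\phi\ge t^{-\gamma'}\phi$ for all large $l$. Therefore
$$\mathbf E[\phi(\hat Z_{t^kl});T>t^kl]\ge t^{-k\gamma'}\,\mathbf E[\phi(\hat Z_l);T>l],\qquad k\ge1.$$
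Both statements follow, since $p_n$ is monotone. ∎

The proof of Theorem 1(a),(b) uses (A) only through (4).

**Lemma 8.** *There is $C$ such that, for all $A\ge1$,*
$$\limsup_{n\to\infty}W_n^{-1}\,\mathbf P\big(T>n,\ N(\hat Z_n)>A\big)\le CA^{-q_*}. \tag{5}$$
*Under (M), this bound holds for every $n$, and also*
$$\mathbf P\big(\max_{k\le n}N(S_k)>Aa_n\big)\le CA^{-q_*}. \tag{6}$$

*Proof.* Let $\tau=T\wedge n$, $M=\max_{k\le\tau}N(S_k)$ and $F(x)=\mathbf P(M>x)$. On $\{T>n\}$ we have $N(\hat Z_n)\le C(1+M/a_n)$. So it suffices to bound $F(Aa_n)$.

We use Burkholder's good-λ method [Bu]. Fix $r>\max(2,q_*,\alpha(\gamma+2))$. By tightness, there is $b$ such that $\mathbf P(\max_{k\le l}N(S_k)>ba_l)\le3^{-r}$ for all $l$. We claim that
$$F(3x)\le3^{-r}F(x)+\mathbf P(ba_\tau>x)+G_n\mathbf P(N(X)>x). \tag{7}$$

The last term bounds the probability that $N(X_k)>x$ for some $k\le\tau$. Suppose that there is no such step, that $ba_\tau\le x$, and that $M>3x$. At the first time $\sigma$ with $N(S_\sigma)>x$, we have $\sigma\le\tau$ and $N(S_\sigma)\le2x$. Then $N(S_{\sigma+k}-S_\sigma)>x$ for some $k$ with $ba_k\le x$. The strong Markov property gives (7).

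Iterating (7) gives
$$F(x)\le Cx^{-r}\,\mathbf Ea_\tau^r+CG_n\,e(x),\qquad e(x):=\mathbf E\big[(1\wedge N(X)/x)^r\big].$$
Potter's bounds give $(a_k/a_n)^r\le C(k/n)^{\gamma+2}$ for $k\le2n$. Together with (3), this yields $\mathbf Ea^r_\tau\le Ca_n^rW_n$. Hence
$$F(Aa_n)\le CA^{-r}W_n+CG_n\,e(Aa_n). \tag{8}$$
It remains to bound the last term.

*Case $\theta<1$.* Here $\gamma<1$, so (3) gives $G_n\le CnW_n$. Convergence of $S_l/a_l$ implies $\mathbf E[1\wedge|X/a_l|^2]\le C/l$. Since $q_*<\alpha$, Potter's bounds give $e(Aa_n)\le CA^{-q_*}/n$.

*Case $\theta\ge1$ with (M).* Here (3) gives $G_n\le Cn^\gamma W_n$, while $e(Aa_n)\le C(Aa_n)^{-q_*}\le CA^{-q_*}n^{-\gamma}$.

In both cases the desired bound holds for all $n$. Applying (8) without killing, so that $W_n=1$ and $G_n=n$, gives (6).

*Case $\theta\ge1$ with (J).* Put $\varepsilon_l=G_l\mathbf P(N(X)>a_l)/p_l$, which tends to zero. For $l\le n$ we have $G_n\le(n/l)G_l$, so
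$$G_n\mathbf P(N(X)>a_l)\le\varepsilon_l(n/l)^{1+\gamma}W_n.$$
Summing over the powers of two $l\le n$, we get
$$G_ne(a_n)\le n\Big(\frac{a_1}{a_n}\Big)^r+\sum_l\Big(\frac{a_{2l}}{a_n}\Big)^rG_n\mathbf P(N(X)>a_l)\le Cn^{-\gamma-1}+CW_n\sum_l\varepsilon_l\frac ln=o(W_n).$$
Since $e(Aa_n)\le e(a_n)$, (5) follows. ∎

## 4. Proof of Theorem 1(a),(b)

Call $n$ *good* if $W_n\le2p_n$. By (4), the sequence $n^\gamma p_n$ has infinitely many record times, and each of them is good.

**Step 1: limits along good times.** For good $n$ and rational $t>0$, set
$$\nu_{n,t}=p_n^{-1}\,\mathbf P\big(\hat Z_{\lfloor tn\rfloor}\in\cdot\,,\ T>\lfloor tn\rfloor\big).$$
For large $n$ we have $W_{\lfloor tn\rfloor}\le3\max(1,t^{-\gamma})p_n$. On survival, $|\hat Z|\le C(1+N(\hat Z))$. Hence, by (5), these measures are bounded and tight for each $t$.

Every sequence of good times tending to infinity therefore has a subsequence along which $\nu_{n,t}\Rightarrow\nu_t$ for all rational $t>0$. We have $\nu_1(1)=1$. Since $q<q_*$, (5) also gives
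$$\nu_t(V)\le Ct^{-\gamma},\qquad t\le1. \tag{9}$$

For $s<t$, the Markov property, Lemma 5(d), Skorokhod's representation and Fatou's lemma give
$$\nu_sQ_{t/s}\le\nu_t\le\nu_s\bar Q_{t/s}.$$
The upper bound shows that every $\nu_t$ is absolutely continuous and carried by $O$. By Lemma 5(c), the two bounds therefore coincide, and $\nu_t=\nu_sQ_{t/s}$.

**Step 2: identification of the limit.** Fix $t$ and a bounded $f$. Apply (1) to $f-\pi(f)$ and use (9):
$$|\nu_t(f)-\nu_t(1)\pi(f)|\le C(s/t)^{\theta+\kappa}\nu_s(V)\le C_t\,s^{\theta+\kappa-\gamma}.$$
The right side tends to zero as $s\downarrow0$. So each $\nu_t$ is a multiple of $\pi$. From $\pi Q_t=t^{-\theta}\pi$ and $\nu_1(1)=1$ we obtain $\nu_t=t^{-\theta}\pi$.

The limit does not depend on the subsequence. Hence, as $n\to\infty$ through good times,
$$\mathbf P(\hat Z_n\in\cdot\mid T>n)\Rightarrow\pi,\qquad p_{\lfloor tn\rfloor}/p_n\to t^{-\theta}. \tag{10}$$
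By monotonicity, the second convergence is locally uniform in real $t>0$.

**Step 3: all large times are good.** Put $u_k=k^\gamma p_k$. If $n$ is good, then $\max_{k\le n}u_k\le2u_n$. By (10), $u_k/u_n=(k/n)^{\gamma-\theta}+o(1)$ uniformly for $n\le k\le4n$. So if $n$ is good and large, every $n'\in[2n,4n]$ satisfies
$$\max_{k\le n'}u_k\le\max\big(2,\ (n'/n)^{\gamma-\theta}+o(1)\big)\,u_n\le2u_{n'}.$$
Thus every integer in $[2n,4n]$ is good. By induction, all large integers are good, and (10) proves (a) and (b). ∎

## 5. Proof of Theorem 1(c)

Let $\mu_k=\mathbf P(\hat Z_k\in\cdot\mid T>k)$. We know that $\mu_k\Rightarrow\pi$. Since $W_k\le2p_k$ eventually, Lemma 8 shows that $V$ is uniformly integrable under the measures $\mu_k$.

Both facts hold for any bounded initial state satisfying (A), at any initial time $j$. Indeed, a time shift only replaces $D_n$ by $(1+o(1))D_{n+j}$.

For $k\le n$ define
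$$v_{k,n}=(p_k/p_n)\,Q_{k,n}1,\qquad\text{so that }\mu_k(v_{k,n})=1.$$
Choose a basis of $\mathbb R^d$ consisting of vectors of $\Gamma$. In these coordinates $v_{k,n}$ is nondecreasing in each variable.

**Step 1: a growth bound.** Since $D+\Gamma\subset\bar D$, the measure $\pi$ charges every open upper orthant $\{w>z\}$. Monotonicity gives $v_{k,n}(z)\le1/\mu_k(w>z)$. So on each bounded set, $v_{k,n}$ is bounded uniformly in $n\ge k$ and in large $k$.

Let $b_k$ be the supremum of $v_{k,n}/V$ over $O'=\{z:z_m\in\bigcup_lD_l\}$. Fix an integer $R\ge2$. By (6) and part (a), for large $k$ with $Rk\le n$,
$$v_{k,n}(z)=\frac{p_k}{p_{Rk}}\,Q_{k,Rk}v_{Rk,n}(z)\le C_0R^\theta\big(1+R^{-q/\alpha}N(z)^q\big)\,b_{Rk},$$
where $C_0$ does not depend on $R$.

Choose $R$ with $C_0R^{\theta-q/\alpha}\le\frac12$. Outside a bounded subset of $O'$, the right side is then at most $b_{Rk}V(z)$. Hence $b_k\le\max(C,b_{Rk})$. Also $b_k\le p_k/p_n\le C$ when $n/R<k\le n$. By induction,
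$$v_{k,n}\le CV\quad\text{on }O',\qquad k_0\le k\le n. \tag{11}$$

**Step 2: convergence to $h$.** Let $k\to\infty$ and $n/k\to\infty$. Apply Helly's selection argument to these monotone functions. Along a subsequence, for each $i\ge0$ there is a function $v^{(i)}$ such that, for almost every $z$,
$$v_{2^ik,n}(z_k)\to v^{(i)}(z)\quad\text{whenever }z_k\to z.$$
We may therefore pass to the limit in integrals against measures on $O'$ that converge weakly to an absolutely continuous limit and uniformly integrate $V$.

The measures $\mu_{2^ik}$ give $\pi(v^{(i)})=1$. For almost every $z\in O$, the measures $Q_{k,2^ik}(z,\cdot)$ also qualify, by Lemma 5(c),(d) and (6). Using (1) and (11), we find
$$v^{(0)}=2^{i\theta}Q_{2^i}v^{(i)}=h+O(2^{-i\kappa})V\quad\text{a.e. on }O.$$
Letting $i\to\infty$ gives $v^{(0)}=h$ almost everywhere on $O$.

**Step 3: the ratio limit.** Take another initial condition satisfying (A), with survival probabilities $p'_n$ and conditional laws $\mu'_n$. Then
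$$\frac{p'_n}{p_n}=\frac{p'_k}{p_k}\,\mu'_k(v_{k,n}).$$
By Step 2, $\mu'_k(v_{k,n})\to\pi(h)=1$ as $k\to\infty$ and $n/k\to\infty$. So $p'_n/p_n$ converges to a finite positive limit.

Now let $(j,z)$ be arbitrary. By Lemma 7, the law of $Z_j$ given $\{T>j,|Z_j|\le R\}$ satisfies (A) as an initial condition at time $j$, if $R$ is large. So does its equal mixture with $\delta_z$. Subtracting the two ratio limits shows that $H(j,z)$ exists.

Finally, ignore the killing before time $\max(j+1,k_0)$ and apply (11). This gives $\mathbf P_{j,z}(T>n)\le C_jV(z)p_n$. Dominated convergence in the one-step Markov identity proves harmonicity. ∎

## 6. Boundaries and cones

The next lemma shows that a limit process which can jump far into the domain always has $\theta<1$.

**Lemma 9.** *If $\alpha<2$ and $D$ contains a translate of an open convex cone $\Gamma$ with $\Pi(\Gamma)>0$, then $\theta<1$.*

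*Proof.* Choose a unit vector $e\in\Gamma\cap\operatorname{supp}\Pi$. For real $u$, write $x\succeq u$ if $x-ue\in\bar\Gamma$. There is $c_0$ such that $x\succeq-c_0|x|$ for all $x$, and such that $x\succeq c_0$ implies $x\in D$. Let $B$ be an open ball about $e$, of radius at most $\frac12$, on which $x\succeq\frac12$.

Put $R=16$. For a large constant $b$, let $K\subset O$ be the closed unit ball about $(be,\dots,be)$. For $z\in K$ and $k\ge1$, let $\mathcal E_k$ be the event that:

1. on $[1,2]$, $Y$ has exactly one jump larger than 2, this jump lies in $bR^{k/\alpha}B$, and without it $Y$ stays within distance 1 of $Y(1)$;
2. $|Y(s)-Y(2)|\le R^{k/\alpha}$ on $[2,R^k/2]$;
3. $U^z$ survives on $[R^k/2,R^k]$ and $U^z(R^k)\in K$.

These events are disjoint, because the sets $bR^{k/\alpha}B$ are. The first condition has probability at least $cR^{-k}$. The second is independent of it and has probability at least $c$.

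For large $b$, the first two conditions force $Y^0(s)\succeq c_1bs^{1/\alpha}$ on $[1,R^k/2]$. Integration gives $U^z_m(s)\succeq c_2b\ge c_0$ there, with $c_1,c_2>0$ independent of $b$ and $k$. They also place $U^z(R^k/2)$ in a compact subset of $O$ independent of $k$ and $z$. By Lemma 5(a),(b), the third condition then has conditional probability bounded below.

So $\mathbf P(\mathcal E_k)\ge cR^{-k}$, and $\mathcal E_k$ implies survival up to time $R^k$. By the Markov property, $w_n=R^n\inf_KQ_{R^n}1$ satisfies $w_0=1$ and $w_n\ge c\sum_{j<n}w_j$. Hence $w_n\ge c(1+c)^{n-1}$, which gives $\theta<1$. ∎

We use four known results about the limit processes.

- In dimension one, $\mathbf P(\inf_{s\le t}Y(s)>-1)\sim Ct^{-(1-\rho)}$ [Bi]. Our assumptions give $0<\rho<1$.
- Brownian motion above $c\sqrt t$ has exponent $p(c)/2$ [U]. The function $p$ is strictly increasing, and $p(1)=2$.
- Brownian motion in a cone $D$ has exponent $p(D)/2$ [BS].
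- The integral of $Y$, started at a negative point, stays negative up to time $t$ with probability $\asymp t^{-\rho/(1+\alpha(1-\rho))}$ [PS, Theorem A].

**Proof of Theorem 4.** In case (i), $D$ contains a small circular cone charged by $\Pi$, so $\theta<1$ by Lemma 9. In case (ii), $\theta=p(D)/2<1$. Thus (M) holds in all three cases, and Theorem 1 applies. If $D$ is convex, take $\Gamma=D$.

For the last assertion, choose $l$ with $a_l\le u<a_{l+1}$. Apply Lemma 7, with $K=[1,2]x_0$, to the walk started from $ux_0$ at time $l$, and shift time. ∎

**Proof of Theorem 2.** Assume (M) or (J), and fix $z^*\in O$. The events $\{T>l\}$ and $\{\hat Z_l\ge z^*\}$ are increasing in the steps. By Harris's inequality and the invariance principle, their intersection has positive probability for all large $l$.

Fix such an $l\ge l_0$. Monotonicity gives $p_n\ge c'\,Q_{l,n}1(z^*)$ with $c'>0$, so Lemma 7 yields (4). Thus conclusions (a) and (b) of Theorem 1 hold, and (b) implies (A).

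*(a)* If $c\le0$, start the limit process with all coordinates positive. It survives as long as $Y^0$ stays positive, so $\theta\le1-\rho<1$. If $Y$ has positive jumps, apply Lemma 9.

*(b)* We have $\theta=p(c)/2$, which is less than 1 exactly when $c<1$. Apply Theorem 1 with $N(x)=x^+$.

*(c)* Sufficiency is Theorem 1. For necessity, note that $Y$ has no positive jumps, by Lemma 9. So Proposition 6 applies for every $q>\alpha\theta$, and $\pi$ has all moments.

Fix a large $A$. For $1\le k\le l$, consider the event that $T>k-1$, that $X_k>2Aa_l$, and that
$$X_i\le2Aa_l\quad\text{and}\quad S_i-S_k>-Aa_l/2\qquad(k<i\le l).$$
These events are disjoint. By tightness, the $k$-th has probability at least $\frac12p_{k-1}\mathbf P(X>2Aa_l)$. Since $|g(i)|\le Ca_l$ for $i\le l$, each of them implies $T>l$ and $\hat Z_l\ge A$. Hence conclusion (b) gives
$$\limsup_{l}G_l\,\mathbf P(X>2Aa_l)/p_l\le2\pi([A,\infty)).$$

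Take $l=\lfloor(3A)^{-\alpha}n\rfloor$. Then $2Aa_l\le a_n$ for large $n$, and $G_n\le(n/l)G_l$. Conclusion (a) now gives
$$\limsup_nG_n\mathbf P(X>a_n)/p_n\le2(3A)^{\alpha(1+\theta)}\pi([A,\infty)).$$
The right side tends to zero as $A\to\infty$.

*(d)* We use the standard strong approximation under $2+\delta$ moments (see [DW1]). For some $\varepsilon_0>0$, the walk can be coupled with a Brownian motion $B$ so that
$$\mathbf P\Big(\sup_{u\le n}|S_{\lfloor u\rfloor}-B(u)|>n^{1/2-\varepsilon_0}\Big)\le Cn^{-\varepsilon_0}.$$

Fix a small $\eta>0$. Let $l=2\lfloor n^{1-\eta}\rfloor$, $n\le n'\le2n$, $t=n'/l$ and $\beta=m+\frac12$. Condition on $T>l/2$, and apply the coupling independently on $[l/2,l]$ and $[l,2n]$. Let $\tilde Z(u)$ be the vector of iterated integrals of this Brownian motion, started from $Z_{l/2}$ at time $l/2$. Put
$$I=l^{-\beta}\inf_{l\le u\le n'}\big(\tilde Z^m(u)-cu^\beta\big),\qquad I_1=l^{-\beta}\min_{l\le k\le n'}\big(Z^m_k-g(k)\big).$$
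Define $I_2$ like $I$, but with $\tilde Z$ restarted from $Z_l$ at time $l$. Then
$$\mathbf P(T>l,I_1>0)=p_{n'},\qquad\mathbf P(T>l,I_2>0)=p_l\,\mu_l(Q_t1).$$

By Lemma 8 and Kolmogorov's inequality, outside an event of polynomially small conditional probability, both couplings succeed and
$$|\hat Z_{l/2}|+\max_{l/2\le k\le2n}|S_k-S_{l/2}|/\sqrt l\le n^{1/4}.$$
Comparing sums with integrals then gives
$$|I_1-I|+|I_2-I|\le Ct^\beta\big(n^{-\varepsilon_0}+n^{1/4}/l+l^{-\delta}\big).$$

Given $Z_{l/2}$, the first $m$ coordinates of $\tilde Z(l)$, and the Brownian increments after time $l$, the variable $I$ is Gaussian with a fixed positive variance. So it has a bounded density. Since $p_{l/2}\le Cp_l$, we obtain
$$p_{n'}/p_l=\mu_l(Q_t1)+O(n^{-\varepsilon}),$$
where $\varepsilon>0$ does not depend on $\eta$ once $\eta$ is small.

Extend $h$ by zero outside $O$. By (1),
$$(n')^\theta p_{n'}=l^\theta p_l\Big(\mu_l(h)+O\big(n^{-\eta\kappa}+n^{\eta\theta-\varepsilon}\big)\Big),\qquad\mu_l(h)\to1 .$$
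Choose $\eta$ with $\eta\theta<\varepsilon$. Then $L(n')/L(n)=1+O(n^{-\varepsilon'})$ for some $\varepsilon'>0$, uniformly in $n'\in[n,2n]$. These errors are summable along powers of two, so $L$ has a finite positive limit. ∎

## 7. Proof of Theorem 3

Part (a) follows from Theorem 2(a) and from [PS] applied to $-Y$. Part (c) follows from Theorem 2(d), since $\theta_m\le\frac12$.

For (b) no rate of convergence is available. We use an exact form of the decomposition behind the inequalities of [DDG], and pass to the limit in it by Theorem 1(c). Assume $\mathbf EX^2=1$. Let $A_k=S_1+\dots+S_k$, $A_0=0$, and
$$R_n=-\min_{1\le j\le n}A_{j-1}/j\ \ge0.$$

**An identity.** Consider the convex minorant of the points $(k,A_k)$, $0\le k\le n$. Direct calculation gives
$$\min_{k<i\le n}\frac{A_i-A_k}{i-k}=S_{k+1}-R'_{n-k},\qquad\max_{0\le i<k}\frac{A_k-A_i}{k-i}=S_k+R''_k .$$
Here $R'$ is built like $R$ from the steps $X_{k+2},X_{k+3},\dots$, and $R''$ from $X_k,X_{k-1},\dots$.

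At $k\in\{1,\dots,n-1\}$, the slope of the minorant increases by the positive part of the difference of these two quantities. This equals
$$\Delta_k=(X_{k+1}-R'_{n-k}-R''_k)^+,$$
and the three variables on the right are independent.

The sum of the $\Delta_k$ is the last slope minus the first. By the same formulas with $k=n$ and $k=0$, these slopes have means $\mathbf ER_n$ and $-\mathbf ER_n$. Put $F_n(v)=\mathbf P(R_n<v)$. For $r,r'\ge0$ we have $(x-r-r')^+=\int_0^{x^+}1\{r<v,\ r'<x-v\}\,dv$. Therefore
$$2\,\mathbf ER_n=\sum_{k=1}^{n-1}\mathbf E\int_0^{X^+}F_k(v)\,F_{n-k}(X-v)\,dv. \tag{12}$$

**The right side.** For $v>0$, $F_n(v)$ is the probability of survival up to time $n-1$ from $Z_0=(v,v)$. By Theorem 2(a),
$$F_n(v)/p_n\to H(v)\in(0,\infty).$$

To dominate this ratio, take $l=\max(l_1,\lceil v^2\rceil)$ with $l_1$ a large constant. The Markov property, monotonicity, Harris's inequality and the central limit theorem give
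$$p_n\ge p_{l+n-1}\ge\mathbf P(T>l,\ S_l\ge v,\ A_l\ge v)\,F_n(v)\ge c\,p_lF_n(v).$$
By [DDG], $p_l\ge cl^{-1/4}$ for every nondegenerate centred walk with finite variance. Hence
$$F_n(v)\le C(1+v)^{1/2}p_n .$$

The $k$-th integral in (12), divided by $p_kp_{n-k}$, is therefore at most $C(1+X^2)$, which is integrable. By dominated convergence, its expectation tends, as $k\to\infty$ and $n-k\to\infty$, to
$$\lambda=\mathbf E\int_0^{X^+}H(v)H(X-v)\,dv\in(0,\infty).$$
By part (a), $p_n$ varies regularly with index $-\frac14$. So the right side of (12) is asymptotic to $\lambda\,\mathrm B(\frac34,\frac34)\,np_n^2$, where $\mathrm B$ is the beta function.

**The left side.** Since $R_n\le\max_{k\le n}|S_k|$, the variables $R_n/\sqrt n$ are bounded in $L^2$. Donsker's theorem gives
$$\frac{\mathbf ER_n}{\sqrt n}\to\varrho:=\mathbf E\sup_{0<t\le1}\frac1t\int_0^tB(s)\,ds\in(0,\infty).$$
Comparing the two sides of (12), we conclude that
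$$p_n\sim\Big(\frac{2\varrho}{\lambda\,\mathrm B(\frac34,\frac34)}\Big)^{1/2}n^{-1/4}.\qquad∎$$
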